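\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,theorem,dsfont}
\numberwithin{equation}{section}
\newtheorem{rem}{Remark}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ind}{\mathds{1}}
\newcommand{\zbf}{{\bf z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Dst}{\mathcal{D}_*^\kappa}
\newcommand{\rdkap}{(\real^d)^\kappa}
\newcommand{\proofof}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
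{\sc\Large Distributed asynchronous learning vector quantization converges without a separation assumption}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent In Distributed Asynchronous Learning Vector Quantization (DALVQ), several processors run on-line $k$-means and average their quantizers through a network with delays. Patra proved that this algorithm approaches the critical points of the distortion, for compactly supported data and steps of order $1/t$, under the hypothesis that the prototypes stay apart for all time. We remove this hypothesis. Almost surely the prototypes end up separated by a deterministic distance, even if they all start at one point. We also allow any nonincreasing Robbins--Monro rate, and a class of unbounded distributions which contains all finite Gaussian mixtures. Boundedness of the iterates is then part of the conclusion. Finally, for subanalytic densities on a convex body and steps of order $t^{-\alpha}$ with $2/3<\alpha\le1$, all processors converge to a single centroidal quantizer. To our knowledge, the results on unbounded data and on convergence to a single quantizer are new even for one processor.
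\end{abstract}

\section{Introduction}

When data arrive faster than one machine can read them, it is natural to share the stream among several processors and to let them reconcile their estimates as messages come in. No processor has to wait for another, but each works with a slightly different copy of the parameters. For a smooth objective these differences are a small perturbation. The objective of $k$-means clustering is not smooth, and two nearly identical copies can have opposite gradients.

The standard on-line method for this objective is Competitive Learning Vector Quantization (CLVQ). Patra \cite{PAT} combined it with the asynchronous model of Tsitsiklis et al.~\cite{TBA} and called the result DALVQ. Each of $M$ processors holds a version $w^i(t)\in\rdkap$ of a quantizer with $\kappa$ prototypes, and updates it by
\[
w^i(t+1)=\sum_{j=1}^M a^{i,j}(t)\,w^j(\tau^{i,j}(t))-\varepsilon^i_{t+1}H\big(\zbf^i_{t+1},w^i(t)\big).
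\]
The sum averages possibly outdated versions. The last term draws the nearest prototype towards a fresh sample of law $\mu$.

The main result of \cite{PAT} (Theorem 4.2, in the numbering of the arXiv version) says that the versions approach a common connected set of critical points of the distortion. It requires $\mu$ to have a bounded density with compact convex support, and the steps to be of order $1/t$. It also requires that, almost surely, the prototypes of a certain agreement vector $w^\star(t)$ be distinct at all times and satisfy
\begin{equation}\label{eq:parted}
\liminf_{t\to\infty}\ \min_{k\ne\ell}\|w_k^\star(t)-w_\ell^\star(t)\|>0 .
\end{equation}
This is a hypothesis on the infinite future of the process under study, and no sufficient condition for it is given there.

Our Theorem \ref{thm:main} improves this result in three ways.
\begin{enumerate}
\item Property (\ref{eq:parted}) is proved, with a lower bound that depends only on $\mu$ and $\kappa$. The steps may follow any nonincreasing Robbins--Monro rate, up to bounded factors which may depend on the past.
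\item The support may be unbounded. Gaussian laws, their finite mixtures and Student laws with finite variance are covered, with no projection step and no special initialization.
\item Under a Kurdyka--\L ojasiewicz property, which holds for example for uniform laws on convex polytopes, the versions converge to one point.
\end{enumerate}

The main difficulty comes from the disagreement between processors. Suppose that two prototypes are closer to each other than the versions are. The processors can then disagree about which prototype lies on which side, and the updates that would separate the pair cancel in the average. Remark \ref{rem:sharp} shows that this can last forever if the support is not convex. For a convex support we show that, with probability bounded below, the samples fall so close to the group of colliding prototypes that the processors have time to agree. A few further samples then split the group. An induction on the size of the group turns this into (\ref{eq:parted}).

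Section \ref{sect:CLVQ} reviews earlier work and states the geometric properties of the distortion that we need. Section \ref{sect:MDA} describes the network. Section \ref{sect:DALVQ} contains the convergence results, and ends with an Annex where all proofs are given.

\section{Quantization and CLVQ algorithm}\label{sect:CLVQ}
\subsection{Overview}

For one processor and compactly supported data, Pag\`es \cite{PAG} proved convergence of the CLVQ to the critical set on the event that the prototypes stay apart, using the G-Lemma of Fort and Pag\`es \cite{FP}. Dasgupta et al.~\cite{DMS} obtained convergence to the critical set without conditioning on this event. They assume a bounded support, and that critical points do not accumulate at a configuration with equal prototypes. Their analysis is sequential. It allows nonconvex supports and a separate learning rate for each prototype, which we do not treat.

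More is known for Lloyd's batch method. Emelianenko et al.~\cite{EJR} proved that its prototypes do not merge. Pag\`es and Yu \cite{PY} treated unbounded convex supports, obtaining bounded iterates when the initial distortion is below the optimal distortion with $\kappa-1$ prototypes. Portales et al.~\cite{PCP} proved convergence to a single point for globally subanalytic densities. These proofs use the exact centroid update and the resulting decrease of the distortion. Neither is available for DALVQ.

General results on nonsmooth stochastic optimization do not give (\ref{eq:parted}) either. Those for decentralized methods, such as Zhang et al.~\cite{ZXL}, are stated for critical points in the sense of Clarke or in a weaker sense, and these include collisions. For $\kappa=2$, placing both prototypes at the mean of $\mu$ gives a Clarke critical point. Li and Hu \cite{LH} recently showed that stochastic subgradient descent with bounded noise can converge almost surely to a sharply repulsive Clarke critical point. Their avoidance theorem requires additive Gaussian noise. We therefore rely on the specific geometry of Vorono\"i cells.

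\subsection{The quantization problem, basic properties}

All norms are Euclidean, and $\Bcal(x,r)$ is a closed ball of $\real^d$. Let $\Gcal$ be the support of $\mu$ and put $\Gcal_R=\Gcal\cap\Bcal(0,R)$. The following assumption is in force throughout.

\begin{assum}[Convex support and regular tails]\label{assum:mu}
The measure $\mu$ has a bounded density $f$, and $\Gcal$ is convex. There are $\beta>2$, $R_0\ge1$ and $\Lambda\ge2$ such that
\begin{enumerate}
\item $f(\lambda\zbf)\le\lambda^{-d-\beta}f(\zbf)$ whenever $\lambda\ge1$ and $\|\zbf\|\ge R_0$;
\item $\mu\{\|\zbf\|\ge\Lambda\|x\|\}\le\Lambda\,\mu\big(\Bcal(x,\|x\|/4)\big)$ whenever $x\in\Gcal$ and $\|x\|\ge R_0$.
\end{enumerate}
\end{assum}

If $\Gcal$ is compact, both conditions hold trivially for large $R_0$, and we recover the assumption of \cite{PAT}. For a smooth positive density, the first condition reads $\langle\zbf,\nabla\log f(\zbf)\rangle\le-d-\beta$ for large $\zbf$, and it is preserved by finite mixtures. It therefore holds for finite mixtures of nondegenerate Gaussian laws, and for Student laws with $\nu>2$ degrees of freedom. So does the second condition. In the Gaussian case the two measures in it are respectively at most $e^{-c\Lambda^2\|x\|^2}$ and at least $e^{-c'\|x\|^2}$ for large $x$, and in the Student case both are of order $\|x\|^{-\nu}$. In general, the first condition gives $f(\zbf)=O(\|\zbf\|^{-d-\beta})$, so $\mu$ has a finite second moment.

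For $w=(w_1,\dots,w_\kappa)\in\rdkap$, the \emph{winner} $k(\zbf,w)$ is the smallest index $k$ minimizing $\|\zbf-w_k\|$. Define
\begin{gather*}
C(w)=\frac12\int\min_k\|\zbf-w_k\|^2\,d\mu(\zbf),\\
H(\zbf,w)=\big((w_\ell-\zbf)\Ind_{\{k(\zbf,w)=\ell\}}\big)_{1\le\ell\le\kappa},\qquad
h(w)=\int H(\zbf,w)\,d\mu(\zbf).
\end{gather*}
The function $C$ is the distortion. Let $\Dst$ be the set of $w$ with pairwise distinct components. For bounded supports the next lemma is known, see \cite{DMS} for its first part and \cite{PAG} for its second.

\begin{lemma}\label{lem:basic}
For all $v,w\in\rdkap$,
\begin{equation}\label{eq:upper}
C(v)\le C(w)+\langle h(w),v-w\rangle+\tfrac12\|v-w\|^2 .
\end{equation}
On $\Dst$ the distortion is differentiable with $\nabla C=h$, and $h$ is Lipschitz on each compact subset of $\Dst$.
\end{lemma}

\subsection{The gradient near infinity and near collisions}

A quantizer can leave every compact subset of $\Dst$ in two ways: some prototypes go to infinity, or some merge. The next two lemmas show that $-h$ opposes both. A distant prototype may well be pushed outwards by its neighbors, so the first lemma concerns a weighted sum.

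\begin{lemma}[Distant prototypes move inwards]\label{lem:far}
For each $R>0$ there is $\bar R(R)>R$ with the following property. Let $w\in\Gcal^\kappa$ and $\emptyset\ne F\subset\{1,\dots,\kappa\}$ satisfy $\|w_k\|\ge\bar R(R)$ for $k\in F$, and $\|w_k\|\le R$ for $k\notin F$. Then
\[
\sum_{k\in F}\|w_k\|^{-4}\langle w_k,h_k(w)\rangle>0 .
\]
\end{lemma}

For a set $S$ of at least two indices, let $\bar w_S$ be the mean of $(w_k)_{k\in S}$. Let $\Pi_Sw$ have components $w_k-\bar w_S$ for $k\in S$, and $0$ otherwise. The map $\Pi_S$ is an orthogonal projection, and $Y_S(w)=\|\Pi_Sw\|$ measures the spread of the group $S$. We have $Y_{\{k,\ell\}}(w)=\|w_k-w_\ell\|/\sqrt2$. Since a mean minimizes the sum of squared distances,
\begin{equation}\label{eq:add}
Y_{S\cup\{k\}}(w)^2\le Y_S(w)^2+\|w_k-\bar w_S\|^2,\qquad k\notin S .
\end{equation}

\begin{lemma}[An isolated group expands]\label{lem:near}
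For $R>0$ and $b\in(0,1]$ there are $a\in(0,b/8]$ and $c>0$ with the following property. If $w\in\Gcal_R^\kappa$, $\#S\ge2$, $Y_S(w)\le a$, and $\|w_k-\bar w_S\|\ge b$ for all $k\notin S$, then
\[
-\langle\Pi_Sw,h(w)\rangle\ge c\,Y_S(w).
\]
\end{lemma}

The target of the algorithm is the set
\[
\Zcal=\{w\in\Gcal^\kappa\cap\Dst\ :\ \nabla C(w)=0\}.
\]
At a point of $\Zcal$, each Vorono\"i cell has positive mass and its prototype is its centroid.

\begin{prop}\label{prop:compact}
The set $\Zcal$ is compact. In particular there is $\delta_0=\delta_0(\mu,\kappa)>0$ such that $\|w_k-w_\ell\|\ge\delta_0$ for all $w\in\Zcal$ and $k\ne\ell$.
\end{prop}

\section{General distributed asynchronous algorithm}\label{sect:MDA}
\subsection{Model description}

We use the model of \cite{TBA,PAT}. The initial vectors $w^i(0)$, the weights $a^{i,j}(t)\ge0$ and the times $\tau^{i,j}(t)\in\{0,\dots,t\}$ are deterministic, with $\sum_ja^{i,j}(t)=1$ and $\tau^{i,i}(t)=t$. Given descent terms $s^i(t)\in\rdkap$, the versions evolve by
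\begin{equation}\label{eq:model}
w^i(t+1)=\sum_{j=1}^Ma^{i,j}(t)\,w^j(\tau^{i,j}(t))+s^i(t),\qquad1\le i\le M,\ t\ge0 .
\end{equation}
Put $s^j(-1)=w^j(0)$. By linearity there are deterministic coefficients, which do not depend on the descent terms, such that
\[
w^i(t)=\sum_{\tau=-1}^{t-1}\sum_{j=1}^M\phi^{i,j}(t,\tau)\,s^j(\tau).
\]

\subsection{Asymptotic consensus}

\begin{assum}[Geometric mixing]\label{assum:mix}
There are $A,\eta>0$, $\rho\in(0,1)$ and numbers $\phi^j(\tau)\in[\eta,1]$ such that
\[
|\phi^{i,j}(t,\tau)-\phi^j(\tau)|\le A\rho^{t-\tau}\qquad\text{for all }i,j\text{ and }t>\tau\ge-1 .
\]
\end{assum}

This is the conclusion of \cite[Lemma 3.2]{PAT}, and it is the property of the network on which the proofs of that paper rest. By Tsitsiklis \cite{TSI}, it holds under the following conditions, called $({\bf AsY})_1$ in \cite{PAT}. The delays $t-\tau^{i,j}(t)$ are bounded. The weights $a^{i,i}(t)$ and all nonzero weights are bounded below by a positive constant. The links used infinitely often form a strongly connected graph, and each of them is used at bounded intervals. The alternative conditions $({\bf AsY})_2$ of \cite{PAT} are discussed in Remark \ref{rem:sharp}.

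Following \cite{TSI,TBA}, define the agreement vector
\[
w^\star(t)=\sum_{\tau=-1}^{t-1}\sum_{j=1}^M\phi^j(\tau)\,s^j(\tau).
\]
Set $\sigma_t=\sum_j\|s^j(t)\|$ and $\theta_t=A\sum_{\tau=-1}^{t-1}\rho^{t-\tau}\sigma_\tau$. For any sequence we write $\Delta x_t=x_{t+1}-x_t$. The definitions give
\begin{equation}\label{eq:theta}
\|w^i(t)-w^\star(t)\|\le\theta_t,\qquad\|\Delta w^\star(t)\|\le\sigma_t,\qquad\theta_{t+1}=\rho(\theta_t+A\sigma_t).
\end{equation}

\section{Distributed asynchronous learning vector quantization}\label{sect:DALVQ}
\subsection{Introduction, model presentation}

Let the samples $\zbf^i_t$, $1\le i\le M$, $t\ge1$, be independent with law $\mu$, and let $\Fcal_t$ be generated by those with time index at most $t$. Processor $i$ is active at the times of a deterministic set $T^i$. The DALVQ algorithm is (\ref{eq:model}) with
\[
s^i(t)=-\Ind_{\{t\in T^i\}}\,\varepsilon^i_{t+1}H\big(\zbf^i_{t+1},w^i(t)\big).
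\]

\begin{assum}[Steps]\label{assum:steps}
Each $\varepsilon^i_{t+1}$ is $\Fcal_t$-measurable, and $K_1\gamma_t\le\varepsilon^i_{t+1}\le K_2\gamma_t$. Here $K_1,K_2>0$ are constants, and $(\gamma_t)$ is a deterministic nonincreasing sequence with $\sum\gamma_t=\infty$ and $\sum\gamma_t^2<\infty$.
\end{assum}

We write $\Gamma_t=\gamma_0+\dots+\gamma_t$. The case treated in \cite{PAT} is that of deterministic steps with $\gamma_t=1/\max(t,1)$. The remaining two assumptions are also made there.

\begin{assum}\label{assum:active}
Every $t\ge0$ belongs to at least one $T^i$.
\end{assum}

\begin{assum}\label{assum:support}
Almost surely, $w^i(t)\in\Gcal^\kappa$ for all $i$ and $t$.
\end{assum}

Assumption \ref{assum:support} is void when $\Gcal=\real^d$. In general it holds as soon as $w^i(0)\in\Gcal^\kappa$ and $\varepsilon^i_{t+1}\le a^{i,i}(t)$ for $t\in T^i$, because each new prototype is then a convex combination of earlier prototypes and a sample. The initial prototypes need not be distinct.

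Assumptions \ref{assum:mu}, \ref{assum:mix} and \ref{assum:steps}--\ref{assum:support} are in force in all the lemmas and propositions below. Put $\bar\varepsilon^{\,j}_t=\Ind_{\{t\in T^j\}}\phi^j(t)\varepsilon^j_{t+1}$ and $\varepsilon^\star_t=\sum_j\bar\varepsilon^{\,j}_t$. Then
\begin{equation}\label{eq:rec}
\Delta w^\star(t)=-\sum_{j=1}^M\bar\varepsilon^{\,j}_t\,h(w^j(t))+\Delta M_t,\qquad\eta K_1\gamma_t\le\varepsilon^\star_t\le MK_2\gamma_t,
\end{equation}
where $\Delta M_t=\Delta w^\star(t)-\esp\{\Delta w^\star(t)\mid\Fcal_t\}$.

\subsection{Trajectory analysis}

With unbounded data there is no deterministic bound on the descent terms. We use the following estimate instead.

\begin{lemma}\label{lem:L2}
We have $\sum_t\esp\{\sigma_t^2+\theta_t^2\}<\infty$. In particular, $\sigma_t\to0$ and $\theta_t\to0$ a.s.
\end{lemma}

Lemma \ref{lem:far} then allows us to bound the prototypes one at a time, in increasing order of norm.

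\begin{prop}\label{prop:bounded}
Almost surely, $\sup_t\|w^\star(t)\|<\infty$.
\end{prop}

Call a random sequence $(\xi_t)$ \emph{negligible} if $\sum_t\xi_t$ converges a.s., not necessarily absolutely. Fix $R>1$, $b\in(0,1]$ and $S$ with $\#S\ge2$, and let $a$ and $c$ be given by Lemma \ref{lem:near}. Write $Y_t=Y_S(w^\star(t))$, and let $\Acal_t\in\Fcal_t$ be the event that
\begin{equation}\label{eq:At}
\max_k\|w^\star_k(t)\|\le R-1,\quad\max(Y_t,\theta_t)\le\frac a2,\quad\min_{k\notin S}\|w^\star_k(t)-\bar w^\star_S(t)\|\ge2b .
\end{equation}
The next proposition is the central step. It says that an isolated group expands at full speed, however small its spread is compared with the disagreement between processors.

\begin{prop}\label{prop:drift}
There are a constant $c_\star>0$ and a negligible sequence $(\xi_t)$ such that, for every $t$,
\[
\Delta Y_t\ge c_\star\gamma_t+\xi_t\qquad\text{a.s. on }\Acal_t .
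\]
\end{prop}

If no group of $n+1$ prototypes can be tight, then every tight group of $n$ prototypes is isolated. A downward induction on $n$ gives the separation property.

\begin{prop}\label{prop:parted}
Property (\ref{eq:parted}) holds almost surely.
\end{prop}

\subsection{Consistency of the DALVQ}

The distortion has the Kurdyka--\L ojasiewicz (KL) property at $\bar w\in\Dst$ if there are $u_0>0$ and a continuous concave $\varphi:[0,u_0)\to[0,\infty)$, of class $C^1$ with $\varphi'>0$ on $(0,u_0)$, such that
\[
\varphi'\big(C(w)-C(\bar w)\big)\,\|\nabla C(w)\|\ge1
\]
for all $w$ near $\bar w$ with $0<C(w)-C(\bar w)<u_0$. Portales et al.~\cite[Lemma 3.6]{PCP} prove that this holds at every point of $\Dst$ when $\Gcal$ is compact and convex and $f$ is globally subanalytic. Uniform laws and truncated Gaussian mixtures on a ball or a convex polytope are examples.

\begin{theorem}\label{thm:main}
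Under Assumptions \ref{assum:mu}, \ref{assum:mix} and \ref{assum:steps}--\ref{assum:support}, the following statements hold almost surely, for every $i\in\{1,\dots,M\}$.
\begin{enumerate}
\item The sequence $w^i(t)$ is bounded, and $w^i(t)-w^\star(t)\to0$.
\item $\displaystyle\liminf_{t\to\infty}\ \min_{k\ne\ell}\|w^i_k(t)-w^i_\ell(t)\|\ge\delta_0(\mu,\kappa)>0$.
\item There are a random connected component $\Xi_\infty$ of $\Zcal$ and a random number $C_\infty$, the same for all $i$, such that
\[
\dist(w^i(t),\Xi_\infty)\to0,\qquad C(w^i(t))\to C_\infty,\qquad\nabla C(w^i(t))\to0 .
\]
\item Suppose also that $C$ has the KL property at each point of $\Zcal$, and that $\sum_t\gamma_t^2\Gamma_t^p<\infty$ for some $p>1$. Then all the versions converge to one random point of $\Zcal$.
\end{enumerate}
\end{theorem}

For $\gamma_t=(t+1)^{-\alpha}$, statements 1--3 apply when $1/2<\alpha\le1$, and the step condition of statement 4 holds when $2/3<\alpha\le1$. Taking $M=1$ gives the almost sure convergence of the ordinary CLVQ to $\Zcal$ for Gaussian data, in any dimension and from any starting point. As in \cite{PAG,PAT,DMS}, the limits are critical points. We do not claim that they are local minima, nor that the KL property holds for untruncated Gaussian laws.

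\begin{rem}\label{rem:sharp}
Two hypotheses cannot simply be dropped, as examples at the end of the Annex show.
\begin{enumerate}
\item Suppose that the support is not convex, and that $\Gcal$ is replaced by its convex hull in Assumption \ref{assum:support}. There are steps satisfying Assumption \ref{assum:steps} for which, with positive probability, two prototypes merge while $\|\nabla C(w^i(t))\|$ stays bounded away from $0$. These steps depend on the past. We do not know whether deterministic steps can have the same effect.
\item The conditions $({\bf AsY})_2$ of \cite{PAT} ask for symmetric exchanges but allow arbitrarily long silences. They do not by themselves ensure consensus, and so they do not imply Assumption \ref{assum:mix}.
\end{enumerate}
\end{rem}

\subsection{Annex}

The letter $K$ denotes a finite constant whose value may change from line to line.

\proofof{Proof of Lemma \ref{lem:basic}}
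To get (\ref{eq:upper}), bound $\min_\ell\|\zbf-v_\ell\|^2$ by $\|\zbf-v_{k(\zbf,w)}\|^2$, expand around $w$ and integrate.

Let $v,w$ have components of norm at most $R$, those of $w$ being at mutual distances at least $\delta>0$. Put $\epsilon=\|v-w\|$. If $\zbf$ has the same winner for both, then $\|H(\zbf,v)-H(\zbf,w)\|\le\epsilon$. Otherwise this norm is at most $2(\|\zbf\|+R)$, and $k=k(\zbf,w)$, $\ell=k(\zbf,v)$ satisfy
\[
0\le\|\zbf-w_\ell\|^2-\|\zbf-w_k\|^2\le4\epsilon(\|\zbf\|+R).
\]
The middle term is affine in $\zbf$, with gradient of norm at least $2\delta$. Hence the points of $\Bcal(0,2^n)$ with different winners have Lebesgue measure at most $K\epsilon2^{nd}$, for $n\ge0$. Summing over dyadic shells and using the decay of $f$,
\[
\|h(v)-h(w)\|\le\epsilon+K\epsilon\sum_{n\ge0}2^n\,2^{nd}\,2^{-n(d+\beta)}\le K\epsilon .
\]
Finally, (\ref{eq:upper}) for the pairs $(v,w)$ and $(w,v)$, together with the continuity of $h$, gives $\nabla C=h$ on $\Dst$.
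\proofend

\proofof{Proof of Lemma \ref{lem:far}}
Let $x$ be a prototype of smallest norm among those indexed by $F$, and let $r=\|x\|$. Put $\pi(\zbf)=w_{k(\zbf,w)}$. Let $\psi(\zbf)=(r/\|\pi(\zbf)\|)^4$ if $k(\zbf,w)\in F$, and $\psi(\zbf)=0$ otherwise, so that $0\le\psi\le1$. We must show that
\[
\mathcal I=\int\psi(\zbf)\,\langle\pi(\zbf),\zbf-\pi(\zbf)\rangle\,d\mu(\zbf)
\]
is negative once $r$ exceeds a threshold depending only on $R$ and $\mu$.

Suppose first that $F$ contains all indices. We have $\psi(\zbf)\langle\pi(\zbf),\zbf\rangle\le r\|\zbf\|$, and $\|\pi(\zbf)\|\le3r$ on $\Bcal(0,r)$. Thus $\mathcal I\le r\int\|\zbf\|d\mu-r^2\mu(\Bcal(0,r))/9$, which is negative for large $r$.

Suppose now that some index is outside $F$, and that $r\ge R+2R_0$. We use the following fact. If $g\ge0$ and $s^{1+\beta}g(s)$ is nonincreasing on $(s_0,\infty)$, then
\begin{equation}\label{eq:tail}
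\int_{s_0}^\infty s\,g(s)\,ds\le\frac{\beta}{\beta-1}\,s_0\int_{s_0}^\infty g(s)\,ds .
\end{equation}
Indeed, $G(s)=\int_s^\infty g$ satisfies $G(\lambda s_0)\le\lambda^{-\beta}G(s_0)$ for $\lambda\ge1$, and the left side equals $s_0G(s_0)+\int_{s_0}^\infty G$.

Fix a unit vector $u$, and put $q(s)=\|\pi(su)\|^2$ and $p(s)=\langle u,\pi(su)\rangle$. The function
\[
q(s)-2s\,p(s)=\min_k\big(\|w_k\|^2-2s\langle u,w_k\rangle\big)
\]
is continuous, concave and piecewise affine in $s>0$. Hence $p$ and $q$ are constant between its breakpoints. At a breakpoint $s$ both jump upwards, and the jump of $q$ is $2s$ times that of $p$. The winner is in $F$ exactly when $q(s)\ge r^2$, and this does not happen for $s<(r-R)/2$. So either $\psi$ vanishes along the ray, or the winner enters $F$ at a breakpoint $s_1\ge R_0$ and stays there.

In the second case, let $s_1<\dots<s_n$ be the breakpoints from $s_1$ on, and let $\delta_m>0$ be the jump of $q$ at $s_m$. Let $p_0\le R$ and $q_0\ge0$ be the values of $p$ and $q$ just before $s_1$. For almost every $s>s_1$,
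\[
\langle\pi(su),su-\pi(su)\rangle=s\,p_0-q_0+\sum_{m=1}^n\delta_m\Ind_{\{s>s_m\}}\Big(\frac{s}{2s_m}-1\Big).
\]
Since $\psi(su)$ is nonincreasing on $(s_1,\infty)$, inequality (\ref{eq:tail}) applies at each $s_m$ to $g(s)=\psi(su)f(su)s^{d-1}$. It shows that the $m$-th term of the sum, integrated against $g$, is at most $-c_\beta\delta_m\int_{s_m}^\infty g$, where $c_\beta=(\beta-2)/(2\beta-2)\in(0,1)$. We discard the terms with $m\ge2$, and note that $q_0+c_\beta\delta_1\ge c_\beta(q_0+\delta_1)\ge c_\beta r^2$. Integration over $u$ yields
\[
\mathcal I\le\int\psi(\zbf)\big(R\|\zbf\|-c_\beta r^2\big)\,d\mu(\zbf).
\]

Take $r\ge2\Lambda R/c_\beta$. On $\Bcal(0,\Lambda r)$ the integrand is at most $-c_\beta r^2\psi/2$. This ball contains $\Bcal(x,r/4)$, where the winner is in $F$ and $\|\pi(\zbf)\|\le3r/2$, so that $\psi\ge1/6$. For the complement, (\ref{eq:tail}) with $g(s)=f(su)s^{d-1}$ and the second tail condition give
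\[
\int_{\|\zbf\|>\Lambda r}\|\zbf\|\,d\mu\le2\Lambda r\,\mu\{\|\zbf\|>\Lambda r\}\le2\Lambda^2r\,\mu(\Bcal(x,r/4)).
\]
Therefore $\mathcal I\le(2R\Lambda^2r-c_\beta r^2/12)\,\mu(\Bcal(x,r/4))$. The last factor is positive because $x\in\Gcal$, so $\mathcal I<0$ for large $r$.
\proofend

\proofof{Proof of Lemma \ref{lem:near}}
We may assume $\Gcal_R\ne\emptyset$. The integral $\int_{\Bcal(x,b/4)}|\langle u,\zbf-x\rangle|\,d\mu$ is a continuous positive function of $x\in\Gcal_R$ and of the unit vector $u$. Let $I>0$ be its minimum. Put $c=\kappa^{-3/2}I/2$ and $a=\min(b/8,c)$.

Write $x=\bar w_S$, $y_k=w_k-x$ and $Y=Y_S(w)$. By convexity, $x\in\Gcal_R$. Let $m(\zbf)=\max_{\ell\in S}\langle y_\ell,\zbf-x\rangle$. Since $\sum_{\ell\in S}y_\ell=0$, we have $m(\zbf)\ge|\langle y_\ell,\zbf-x\rangle|/\kappa$ for each $\ell\in S$. The winner $k$ maximizes $\langle y_k,\zbf-x\rangle-\|y_k\|^2/2$. So, if $k\in S$,
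\[
-\langle\Pi_Sw,H(\zbf,w)\rangle=\langle y_k,\zbf-x\rangle-\|y_k\|^2\ge m(\zbf)-Y^2 .
\]
If $k\notin S$, the left side is $0$. On $\Bcal(x,b/4)$ the winner is in $S$. Choosing $\ell\in S$ with $\|y_\ell\|\ge Y/\sqrt\kappa$ and integrating, we obtain $-\langle\Pi_Sw,h(w)\rangle\ge2cY-Y^2\ge cY$.
\proofend

\proofof{Proof of Proposition \ref{prop:compact}}
Let $w\in\Zcal$ and $0\le n<\kappa$. If the $n$ smallest of the norms $\|w_k\|$ are at most $R$, Lemma \ref{lem:far} shows that the next one is less than $\bar R(R)$. By induction, $\Zcal\subset\Gcal_R^\kappa$ for some $R$.

We next find, for $n=\kappa,\dots,2$, a constant $a_n>0$ such that $Y_S\ge a_n$ on $\Zcal$ whenever $\#S=n$. Take $b=1$ if $n=\kappa$, and $b=\min(1,a_{n+1}/2)$ otherwise. Let $a$ be given by Lemma \ref{lem:near}. If $w\in\Zcal$ had $Y_S(w)\le a$, then (\ref{eq:add}) would give $\|w_k-\bar w_S\|\ge b$ for $k\notin S$, and the lemma would give $0\ge cY_S(w)>0$. So $a_n=a$ works. Thus $\Zcal$ is the zero set of $h$ in a compact subset of $\Dst$, on which $h$ is continuous.
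\proofend

\proofof{Proof of Lemma \ref{lem:L2}}
Since $\|H(\zbf,w)\|\le\|\zbf\|+\|w\|$, the versions and descent terms are square integrable, by induction on $t$. With $k=k(\zbf,w)$ we have $2\langle w,H(\zbf,w)\rangle=\|H(\zbf,w)\|^2+\|w_k\|^2-\|\zbf\|^2$. Hence
\[
2\langle w^j(t),s^j(t)\rangle\le K_2\gamma_t\|\zbf^j_{t+1}\|^2-\frac{\|s^j(t)\|^2}{K_2\gamma_t}.
\]
From $\Delta w^\star(t)=\sum_j\phi^j(t)s^j(t)$ and (\ref{eq:theta}) we get
\[
\|w^\star(t+1)\|^2-\|w^\star(t)\|^2\le K_2\gamma_t\sum_j\|\zbf^j_{t+1}\|^2-\frac{\eta\,\sigma_t^2}{MK_2\gamma_t}+2\theta_t\sigma_t+\sigma_t^2 .
\]
Young's convolution inequality gives $\sum_{t=0}^T\theta_t^2\le K\sum_{t=-1}^T\sigma_t^2$. Summing over $t$ and taking expectations,
\[
\sum_{t=0}^T\Big(\frac{\eta}{MK_2\gamma_t}-K\Big)\esp\sigma_t^2\le K(1+\Gamma_T).
\]
As $\gamma_t\to0$, it follows that $\sum_{t=0}^T\esp\sigma_t^2/\gamma_t\le K\Gamma_T$ for all $T\ge0$. Multiply this by $\gamma_T-\gamma_{T+1}\ge0$ and sum over $T$. The result is $\sum_{t\ge0}\esp\sigma_t^2\le K\sum_t\gamma_t^2<\infty$. Young's inequality gives the claim for $\theta_t$.
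\proofend

We record some consequences. Let $\bar\sigma_t=\esp\{\sigma_t\mid\Fcal_t\}$, so that $\sum_j\bar\varepsilon^{\,j}_t\|h(w^j(t))\|\le\bar\sigma_t$. Any product of two factors taken from $\gamma_t,\sigma_t,\bar\sigma_t,\theta_t$ is a.s. summable. Also $\sum_t\esp\|\Delta M_t\|^2<\infty$. By the $L^2$ martingale convergence theorem and truncation, $\langle v_t,\Delta M_t\rangle$ is negligible whenever $(v_t)$ is adapted and $\sup_t\|v_t\|<\infty$ a.s.

\proofof{Proof of Proposition \ref{prop:bounded}}
For $F\ne\emptyset$ let $V_F(w)=(\sum_{k\in F}\|w_k\|^{-2})^{-1/2}$. With $r=\min_{k\in F}\|w_k\|$ we have $r/\sqrt\kappa\le V_F\le r$, and
\[
\nabla_kV_F(w)=V_F(w)^3\,\|w_k\|^{-4}\,w_k,\qquad k\in F .
\]
It follows that the gradient and the Hessian of $V_F$ are bounded on $\{r\ge1\}$.

Let $r_1(t)\le\dots\le r_\kappa(t)$ be the norms of the components of $w^\star(t)$, and put $r_0(t)=0$. Fix $0\le n<\kappa$ and an integer $R\ge1$. By induction on $n$, it suffices to prove that $r_{n+1}$ is a.s. bounded on the event $\{\sup_tr_n(t)\le R\}$.

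Put $R_1=\bar R(R+1)+2$. When $r_n(t)\le R$ and $r_{n+1}(t)\ge R_1$, let $F_t=\{k:\|w^\star_k(t)\|>R\}$ and $v_t=\nabla V_{F_t}(w^\star(t))$. Otherwise let $v_t=0$. Let $t_0$ be a random time from which $\sigma_t,\theta_t\le1$. On our event, consider $t\ge t_0$ with $r_{n+1}(t)\ge R_1$, and write $F=F_t$. Lemma \ref{lem:far} applies to each version and gives $\langle\nabla V_F(w^j(t)),h(w^j(t))\rangle\ge0$. By Taylor's formula, (\ref{eq:theta}) and (\ref{eq:rec}),
\[
V_F(w^\star(t+1))-V_F(w^\star(t))\le\langle v_t,\Delta M_t\rangle+K\theta_t\bar\sigma_t+K\sigma_t^2 .
\]
The right side is negligible, so its sums over intervals of time are bounded by one finite random variable $W$.

Consider a maximal interval of times $t\ge t_0$ on which $r_{n+1}(t)\ge R_1$. The set $F_t$ is constant on it, because $R_1>R+1$. At its first time, $V_F\le r_{n+1}\le\max(R_1+1,r_{n+1}(t_0))$. Hence $r_{n+1}\le\sqrt\kappa\,\big(\max(R_1+1,r_{n+1}(t_0))+W\big)$ throughout the interval.
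\proofend

\proofof{Proof of Proposition \ref{prop:drift}}
As in Pemantle's proof of nonconvergence to unstable points \cite{PEM}, we combine a drift estimate outside a small region with a lower bound on the probability of leaving that region.

On $\Acal_t$, each version satisfies the hypotheses of Lemma \ref{lem:near}, by (\ref{eq:theta}) and (\ref{eq:At}). Moreover $\|h(w^j(t))\|\le K$ and $\bar\sigma_t\le K\gamma_t$ there. Therefore
\[
-\langle\Pi_Sw^\star(t),h(w^j(t))\rangle\ge c\,Y_S(w^j(t))-K\theta_t\ge c\,Y_t-K\theta_t .
\]
If $Y_t>0$, convexity of $Y_S$ gives $\Delta Y_t\ge\langle\Pi_Sw^\star(t),\Delta w^\star(t)\rangle/Y_t$. Put $c_1=\eta K_1c$. By (\ref{eq:rec}) and (\ref{eq:theta}) there are constants $K_3,K_4>0$ such that, on $\Acal_t$,
\begin{align}
\esp\{\Delta Y_t\mid\Fcal_t\}&\ge c_1\gamma_t-K_3\gamma_t\theta_t/Y_t\qquad\text{if }Y_t>0,\label{eq:dY}\\
\esp\{\Delta\theta_t\mid\Fcal_t\}&\le K_4\gamma_t-(1-\rho)\theta_t .\label{eq:dtheta}
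\end{align}
Set
\[
L=\frac{c_1}{2K_4},\quad J=\frac{K_3}{L(1-\rho)},\quad U_t=(Y_t-L\theta_t-J\gamma_t)^+,\quad\chi_t=\Ind_{\{U_t>0\}} .
\]
If $U_t=0$, then $\Delta U_t\ge0$. If $U_t>0$, then $Y_t\ge J\gamma_t$ and $\Delta U_t\ge\Delta Y_t-L\Delta\theta_t$. Combining (\ref{eq:dY}) and (\ref{eq:dtheta}),
\begin{equation}\label{eq:dU}
\esp\{\Delta U_t\mid\Fcal_t\}\ge\tfrac12c_1\gamma_t\chi_t\qquad\text{on }\Acal_t .
\end{equation}
It remains to show that $\chi_t=1$ often enough. Let $B=2K_4/(1-\rho)$.

\begin{lemma}\label{lem:escape}
There are integers $N,t_\star\ge1$ and $q\in(0,1]$ such that, if $t\ge t_\star$ and $\gamma_{t+N}\ge\gamma_t/2$,
\[
\prob\{U_{t+N}>0\mid\Fcal_t\}\ge q\qquad\text{on }\Acal_t\cap\{\theta_t\le B\gamma_t\}\cap\{U_t=0\}.
\]
\end{lemma}

\proofof{Proof of Lemma \ref{lem:escape}}
Put
\[
r=\min\big(b/4,\diam(\Gcal)/3\big),\qquad c_2=\eta K_1r/8,\qquad K_5=B+AK_2/(1-\rho).
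\]
Choose positive integers $Q$ and $P$ with $2K_5\rho^Q\le c_2$ and $Pc_2\ge LK_5+J+1$. Let $N=PQ+1$. A number $\epsilon\in(0,r]$ will be fixed at the end. Write $\gamma=\gamma_t$ and $\zeta=\epsilon+\gamma$. The constants implied by $O(\cdot)$ below may depend on the constants already chosen, including $N$, but not on $t$, $\epsilon$ or the outcome.

Fix the samples up to time $t$, in the event of the lemma. Then $Y_t\le(LB+J)\gamma$. Let $x=w^1_{k_0}(t)\in\Gcal_R$ for some $k_0\in S$. As $\Gcal$ is convex, there is a unit vector $e$ with $x+re\in\Gcal$. For $1\le m\le P$ let $t_m=t+mQ$, and pick a processor $j_m$ active at time $t_m$. Consider the following event.
\begin{itemize}
\item For each $m$, the sample $\zbf^{j_m}_{t_m+1}$ lies in $\Bcal(x+re,\epsilon)$. We call the corresponding descent term a \emph{push}.
\item All other samples $\zbf^j_{\tau+1}$ with $t\le\tau<t+N$ lie in $\Bcal(x,\epsilon)$.
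\end{itemize}
Its conditional probability is at least $q=\big(\min_{y\in\Gcal_{R+1}}\mu(\Bcal(y,\epsilon))\big)^{MN}$, which is positive by continuity and compactness. We show that it forces $U_{t+N}>0$.

\emph{The descent terms.} All these samples are within $b/2$ of $x$. By (\ref{eq:theta}) and induction on $\tau\in[t,t+N)$, the quantities $\theta_\tau$, $\|w^\star(\tau)-w^\star(t)\|$ and $\sigma_\tau$ are $O(\gamma)$. So in every version, during this period, the prototypes of $S$ are within $O(\gamma)$ of $x$, and the others are at distance at least $2b-O(\gamma)$ from $x$. For large $t$, every winner is thus in $S$. A descent term which is not a push has norm $O(\zeta\gamma)$. The $m$-th push has a single nonzero component, of index $k_m\in S$, equal to $\varepsilon^{j_m}_{t_m+1}re+O(\zeta\gamma)$.

\emph{The disagreement.} Each push has norm at most $K_2\gamma+O(\zeta\gamma)$, and the pushes are $Q$ steps apart. Iterating the recursion in (\ref{eq:theta}) from $\theta_t\le B\gamma$ gives
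\[
\theta_{t_m}\le K_5\rho^Q\gamma+O(\zeta\gamma),\qquad\theta_{t+N}\le K_5\gamma+O(\zeta\gamma).
\]

\emph{The spread.} Let $\Phi_\tau=\max_{k\in S}\langle w^\star_k(\tau)-\bar w^\star_S(\tau),e\rangle$, so that $0\le\Phi_\tau\le Y_\tau$. At a time without a push, $\Delta\Phi_\tau=O(\zeta\gamma)$. At time $t_m$, write $w=w^{j_m}(t_m)$ and $\zbf=\zbf^{j_m}_{t_m+1}$. The index $k_m$ maximizes over $k\in S$ the quantity
\[
\langle w_k-x,\zbf-x\rangle-\tfrac12\|w_k-x\|^2=r\langle w_k-x,e\rangle+O(\zeta\gamma).
\]
Consequently,
\[
\langle w^\star_{k_m}(t_m)-\bar w^\star_S(t_m),e\rangle\ge\Phi_{t_m}-2\theta_{t_m}-O(\zeta\gamma).
\]
The step at time $t_m$ increases the left side by $(1-1/\#S)\,\bar\varepsilon^{\,j_m}_{t_m}r+O(\zeta\gamma)$. Since $\bar\varepsilon^{\,j_m}_{t_m}\ge\eta K_1\gamma/2$, this increase is at least $2c_2\gamma-O(\zeta\gamma)$. By the choice of $Q$, we get $\Delta\Phi_{t_m}\ge c_2\gamma-O(\zeta\gamma)$.

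Summing over the $N$ steps gives $Y_{t+N}\ge Pc_2\gamma-O(\zeta\gamma)$. By the choice of $P$,
\[
Y_{t+N}-L\theta_{t+N}-J\gamma_{t+N}\ge\gamma-O(\zeta\gamma).
\]
This is positive once $\epsilon$ is fixed small enough and $t_\star$ large enough.
\proofend

\proofof{Proof of Proposition \ref{prop:drift} (continued)}
Write $x_t\gtrsim y_t$ if there is a negligible sequence $(\xi_t)$, defined on the whole probability space, such that $x_t\ge y_t+\xi_t$ on $\Acal_t$ for every $t$.

If $\gamma_{t+N}<\gamma_t/2$, then $\gamma_t\le2(\gamma_t-\gamma_{t+N})$. So $\gamma_t$ is summable over the times excluded in Lemma \ref{lem:escape}, and the lemma gives
\[
\gamma_t\chi_t+\gamma_t\esp\{\chi_{t+N}\mid\Fcal_t\}\gtrsim q\gamma_t\Ind_{\{\theta_t\le B\gamma_t\}}\ge q(\gamma_t-\theta_t/B).
\]
The sequence $\gamma_t(\chi_{t+N}-\esp\{\chi_{t+N}\mid\Fcal_t\})$ is negligible, because its partial sums along each residue class modulo $N$ form a martingale bounded in $L^2$. So is
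\[
\gamma_t(\chi_{t+N}-\chi_t)=(\gamma_t-\gamma_{t+N})\chi_{t+N}+(\gamma_{t+N}\chi_{t+N}-\gamma_t\chi_t),
\]
whose first part is summable and whose second part telescopes. Hence $2\gamma_t\chi_t\gtrsim q(\gamma_t-\theta_t/B)$.

By Lemma \ref{lem:L2}, both $\sum_t\esp(\Delta\theta_t)^2$ and $\sum_t\esp(\Delta U_t)^2$ are finite. Thus $\Delta\theta_t$ and $\Delta U_t$ differ from their conditional expectations by negligible sequences. Moreover $\Delta\theta_t$ and $\Delta Y_t-\Delta U_t$ are negligible, since $\theta_t\to0$ and $Y_t-U_t\to0$. Now (\ref{eq:dtheta}) and the value of $B$ give $\gamma_t/2\gtrsim\theta_t/B$, whence $\gamma_t\chi_t\gtrsim q\gamma_t/4$. Finally, (\ref{eq:dU}) gives $\Delta Y_t\gtrsim c_1q\gamma_t/8$.
\proofend

\proofof{Proof of Proposition \ref{prop:parted}}
By Proposition \ref{prop:bounded}, it is enough to work on the event $\Omega_R=\{\sup_{t,k}\|w^\star_k(t)\|\le R-1\}$, for each integer $R\ge2$. We find, for $n=\kappa,\dots,2$, a constant $a_n>0$ such that $\liminf_tY_S(w^\star(t))\ge a_n$ a.s. on $\Omega_R$ whenever $\#S=n$. The case $n=2$ is the proposition.

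Take $b=1$ if $n=\kappa$, and $b=\min(1,a_{n+1}/4)$ otherwise. Let $a$ be given by Lemma \ref{lem:near}, and let $\#S=n$. Almost surely on $\Omega_R$, for large $t$, we have $\theta_t\le a/2$ and $Y_{S\cup\{k\}}(w^\star(t))\ge3b$ for every $k\notin S$. For such $t$, (\ref{eq:add}) shows that $Y_t\le a/2$ implies $\Acal_t$, and therefore $\Delta Y_t\ge c_\star\gamma_t+\xi_t$.

Since $\sum\gamma_t=\infty$, it follows that $Y_t>a/2$ infinitely often. Suppose that $t$ is large and $Y_t\le a/2$, and let $t'<t$ be the last time with $Y_{t'}>a/2$. Then
\[
Y_t\ge\frac a2-\sigma_{t'}+\sum_{\tau=t'+1}^{t-1}\xi_\tau .
\]
As $t\to\infty$ we have $t'\to\infty$, and the last two terms tend to $0$. So $a_n=a/2$ works.
\proofend

\proofof{Proof of Theorem \ref{thm:main}} {\bf Statements 1--3.}
Statement 1 follows from Lemma \ref{lem:L2} and Proposition \ref{prop:bounded}. By Proposition \ref{prop:parted}, almost surely there is a compact subset of $\Dst$ which contains $w^\star(t)$ and all the $w^i(t)$ for large $t$. On this set $h$ is bounded and Lipschitz. The rest of the argument is of a classical kind (compare \cite{FP,PAT}), and constants may now depend on the outcome. By (\ref{eq:rec}), for large $t$,
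\begin{equation}\label{eq:sgd}
\Delta w^\star(t)=-\varepsilon^\star_t\,h(w^\star(t))+\Delta M_t+\Delta M'_t,\qquad\|\Delta M'_t\|\le K\gamma_t\theta_t,
\end{equation}
and both $\sum\Delta M_t$ and $\sum\Delta M'_t$ converge. By (\ref{eq:upper}),
\[
C(w^\star(t+1))-C(w^\star(t))+\varepsilon^\star_t\|h(w^\star(t))\|^2\le\langle h(w^\star(t)),\Delta M_t+\Delta M'_t\rangle+\tfrac12\sigma_t^2 .
\]
The right side is negligible and $C\ge0$. Hence $C(w^\star(t))$ has a finite limit $C_\infty$, and $\sum_t\varepsilon^\star_t\|h(w^\star(t))\|^2<\infty$.

Suppose that $\|h(w^\star(t))\|\ge\epsilon>0$ for infinitely many $t$. For such a $t$ and for $\lambda>0$, let $t'\ge t$ be the first time with $\sum_{\tau=t}^{t'}\varepsilon^\star_\tau\ge\lambda$. By (\ref{eq:sgd}), $w^\star$ moves by at most $K\lambda+o(1)$ on $[t,t']$. If $\lambda$ is fixed small enough and $t$ is large, then $\|h(w^\star)\|\ge\epsilon/2$ on $[t,t']$. This interval contributes at least $\lambda\epsilon^2/4$ to the series above, which contradicts its convergence. So $h(w^\star(t))\to0$.

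All limit points of $w^\star(t)$ are therefore in $\Zcal$. They form a connected set, since the sequence is bounded and its increments tend to $0$. Together with statement 1 and Proposition \ref{prop:compact}, this proves statements 2 and 3.

\medskip\noindent{\bf Statement 4.}
We adapt the method used for smooth stochastic gradient descent under a \L ojasiewicz inequality by Tadi\'c \cite{TAD} and Qiu et al.~\cite{QMM}, in which steps are grouped into windows. See also Dereich and Kassing \cite{DK}.

Let $P\ge1$ be a Lipschitz constant of $h$ on a fixed compact neighborhood of $\Zcal$ in $\Dst$, and let $\lambda=1/(16PMK_2)$. Put $t_0=0$, and let $t_{n+1}$ be the least integer with $\sum_{t_n\le t<t_{n+1}}\gamma_t\ge\lambda$. For large $n$, the number $\lambda_n=\sum_{t_n\le t<t_{n+1}}\varepsilon^\star_t$ lies in $[\eta K_1\lambda,1/(8P)]$. Define $x_n=w^\star(t_n)$, $g_n=\|h(x_n)\|$ and
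\[
m_n=\max_{t_n\le t\le t_{n+1}}\|w^\star(t)-x_n\|,\qquad e_n=\max_{t_n\le t\le t_{n+1}}\Big\|\sum_{\tau=t_n}^{t-1}(\Delta M_\tau+\Delta M'_\tau)\Big\| .
\]

We first check that $\sum_nn^pe_n^2<\infty$ a.s. Let $\omega_n=\sum_{t_n\le t<t_{n+1}}\gamma_t^2$. Since $\Gamma_t\ge n\lambda$ for $t\ge t_n$, we have $\sum_nn^p\omega_n<\infty$. By the Cauchy--Schwarz inequality, the terms $\Delta M'_\tau$ contribute at most $K\omega_n\sum_t\theta_t^2$ to $e_n^2$. Fix a deterministic $R>\sup_{w\in\Zcal}\|w\|$. For large $\tau$, $\Delta M_\tau$ equals $\Delta M_\tau\Ind_{\{\max_j\|w^j(\tau)\|\le R\}}$, a martingale difference with second moment $O(\gamma_\tau^2)$. By Doob's inequality, the squared maximal partial sum of these differences over the $n$-th window has expectation $O(\omega_n)$. This proves the claim. As $p>1$, it also gives $\sum_ne_n<\infty$.

From now on $n$ is large. By (\ref{eq:sgd}), $m_n\le\lambda_n(g_n+Pm_n)+e_n$. Hence
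\begin{gather*}
m_n\le2(\lambda_ng_n+e_n),\\
\|x_{n+1}-x_n+\lambda_nh(x_n)\|\le P\lambda_nm_n+e_n\le\tfrac14\lambda_ng_n+\tfrac54e_n .
\end{gather*}
Inserting these bounds in (\ref{eq:upper}) and using $\lambda_n\le1/8$,
\[
C(x_{n+1})-C(x_n)\le-\tfrac14\lambda_ng_n^2+\tfrac54g_ne_n+4e_n^2\le-c_3g_n^2+K_6e_n^2
\]
for some constants $c_3,K_6>0$. Put $u_n=K_6\sum_{l\ge n}e_l^2=O(n^{-p})$ and $E_n=C(x_n)-C_\infty+u_n$. Then $E_n-E_{n+1}\ge c_3g_n^2$, and $E_n$ decreases to $0$.

The limit set of $(x_n)$ is compact, and $C=C_\infty$ on it. Cover it by finitely many KL neighborhoods and add the corresponding functions. This gives a single $\varphi$ such that $\varphi'(C(x_n)-C_\infty)\,g_n\ge1$ whenever $C(x_n)>C_\infty$. Fix $\vartheta\in(1/p,1)$ and let $\Psi(u)=\min\big(1/\varphi'(u/2),(u/2)^\vartheta\big)$. This function is nondecreasing, and $1/\Psi$ is integrable near $0$.

If $E_n=0$, then $g_n=0$. If $E_n>0$, then one of $C(x_n)-C_\infty$ and $u_n$ is at least $E_n/2$. Hence $\Psi(E_n)\le g_n+u_n^\vartheta$, and
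\[
\int_{E_{n+1}}^{E_n}\frac{du}{\Psi(u)}\ge\frac{c_3g_n^2}{g_n+u_n^\vartheta}\ge c_3(g_n-u_n^\vartheta).
\]
Since $\sum u_n^\vartheta<\infty$, we obtain $\sum g_n<\infty$, and then $\sum m_n<\infty$. So $w^\star(t)$ converges, and by statement 1 every version has the same limit.
\proofend

\proofof{Justification of Remark \ref{rem:sharp}}
In both examples $d=1$, $\kappa=M=2$, there are no delays, both processors are always active, and $\gamma_t=1/(t+n_0)$ with $n_0$ large.

\emph{Nonconvex support.} Let $\mu$ be uniform on $\{1\le|\zbf|\le1.1\}$ and let all weights be $1/2$. Then $w^\star=(w^1+w^2)/2$ and $w^i(t+1)=w^\star(t)+s^i(t)$. Put $x^i=w^i_1-w^i_2$ and $x^\star=(x^1+x^2)/2$. Start from $w^1(0)=(\gamma_0,0)$ and $w^2(0)=(0,\gamma_0)$. Let $(\varepsilon^1_{t+1},\varepsilon^2_{t+1})$ be $(\gamma_t,2\gamma_t)$ if $x^\star(t)\ge0$, and $(2\gamma_t,\gamma_t)$ otherwise. As long as all prototypes remain in $[-0.05,0.05]$, we have by induction
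\[
x^1(t)>0>x^2(t),\qquad|x^\star(t)|\le0.7\gamma_t .
\]
Indeed, these signs imply that $x^1(t+1)-x^\star(t)$ and $x^\star(t)-x^2(t+1)$ are between $0.95$ and $1.15$ times the respective steps. So the signs persist, and $x^\star$ moves in the direction of $0$ by an amount between $0.375\gamma_t$ and $0.675\gamma_t$. During this time the four prototypes are within $O(\gamma_t)$ of their mean $m(t)$, and
\[
m(t+1)=\big(1-\tfrac34\gamma_t\big)m(t)+\tfrac14\sum_i\varepsilon^i_{t+1}\zbf^i_{t+1}+O(\gamma_t^2).
\]
Thus $m(t)^2+K\sum_{\tau\ge t}\gamma_\tau^2$, stopped when $|m|$ first exceeds $0.04$, is a nonnegative supermartingale. By the maximal inequality it is never stopped, with probability $1-O(1/n_0)$. On that event $x^i(t)\to0$, while $\|\nabla C(w^i(t))\|\ge0.95/2$ for all $t$.

\emph{Long silences.} Let $\mu$ be uniform on $[0,1]$, so that $\Zcal=\{(\frac14,\frac34),(\frac34,\frac14)\}$, and let $\varepsilon^i_{t+1}=\gamma_t$. Start one processor at each point of $\Zcal$. Let them communicate only at times $t_1<t_2<\cdots$, each giving weight $1/4$ to the other. This satisfies $({\bf AsY})_2$. A processor left alone preserves the order of its prototypes. By Theorem \ref{thm:main} with $M=1$, it converges to the point of $\Zcal$ with that order. An exchange also preserves both orders, if both versions are within $0.01$ of their starting points. We can therefore choose the $t_n$ inductively, so far apart that this closeness holds at all of $t_1,\dots,t_n$ with probability at least $1/2+2^{-n-1}$. With probability at least $1/2$, the difference $w^1(t)-w^2(t)$ then does not tend to $0$.
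\proofend

\begin{thebibliography}{99}
\bibitem{DMS} S. Dasgupta, G. Mahajan and G. So. Convergence of online $k$-means. arXiv:2202.10640, 2022.
\bibitem{DK} S. Dereich and S. Kassing. Convergence of stochastic gradient descent schemes for \L ojasiewicz-landscapes. arXiv:2102.09385, 2021.
\bibitem{EJR} M. Emelianenko, L. Ju and A. Rand. Nondegeneracy and weak global convergence of the Lloyd algorithm in $\real^d$. \emph{SIAM J. Numer. Anal.}, 46:1423--1441, 2008.
\bibitem{FP} J.-C. Fort and G. Pag\`es. Convergence of stochastic algorithms: from the Kushner--Clark theorem to the Lyapounov functional method. \emph{Adv. Appl. Probab.}, 28:1072--1094, 1996.
\bibitem{LH} S. Li and J. Hu. Stochastic subgradient descent at sharply repulsive points: a bounded noise counterexample and Gaussian noise avoidance. arXiv:2610.07777, 2026.
\bibitem{PAG} G. Pag\`es. A space quantization method for numerical integration. \emph{J. Comput. Appl. Math.}, 89:1--38, 1998.
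\bibitem{PY} G. Pag\`es and J. Yu. Pointwise convergence of the Lloyd algorithm in higher dimension. arXiv:1401.0192, 2014.
\bibitem{PAT} B. Patra. Convergence of distributed asynchronous learning vector quantization algorithms. \emph{J. Mach. Learn. Res.}, 12:3431--3466, 2011. arXiv:1012.5150.
\bibitem{PEM} R. Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.}, 18:698--712, 1990.
\bibitem{PCP} L. Portales, E. Cazelles and E. Pauwels. On the sequential convergence of Lloyd's algorithms. arXiv:2405.20744, 2024.
\bibitem{QMM} J. Qiu, B. Ma and A. Milzarek. Convergence of SGD with momentum in the nonconvex case: a time window-based analysis. arXiv:2405.16954, 2024.
\bibitem{TAD} V. B. Tadi\'c. Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. \emph{Stochastic Process. Appl.}, 125:1715--1755, 2015.
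\bibitem{TSI} J. N. Tsitsiklis. \emph{Problems in Decentralized Decision Making and Computation}. PhD thesis, MIT, 1984.
\bibitem{TBA} J. N. Tsitsiklis, D. P. Bertsekas and M. Athans. Distributed asynchronous deterministic and stochastic gradient optimization algorithms. \emph{IEEE Trans. Automat. Control}, 31:803--812, 1986.
\bibitem{ZXL} S. Zhang, N. Xiao and X. Liu. Decentralized stochastic subgradient-type methods with communication compression for nonsmooth nonconvex optimization. arXiv:2607.01755, 2026.
\end{thebibliography}
\end{document}
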